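# Exact non-paraxial Talbot effect for interacting exciton-polaritons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that polariton repulsion permits an exact Talbot effect beyond the paraxial approximation, with any number of diffraction orders. Without interactions, the carpet of an in-phase or staggered array with $N$ populated orders can repeat exactly only for $N\le 6$ or $N=8$. A wide-angle carpet with many orders does not recur even approximately within any distance polynomial in $N$. With interactions, the two-dimensional Gross-Pitaevskii equation has exactly self-imaging solutions arbitrarily close to any prescribed source spectrum, and the revival length can take any value above a polynomial bound. A source with a parabolic spectrum revives at the ordinary Talbot length. All these nonlinear solutions are steady states of the open-dissipative model under a pump that compensates the loss.

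*Introduction.—* A coherent wave leaving a periodic source reproduces that source at regular distances [1]. In paraxial theory the revival is exact, because the phase of each diffraction order is quadratic in its index. The true phase is a square root, and the difference blurs the images [2,3]. Montgomery showed that exact self-imaging requires the axial wavenumbers to lie on an evenly spaced grid [4]. Saastamoinen *et al.* combined this condition with transverse periodicity and gave particular solutions [5]. A recent wide-angle experiment meets Montgomery's condition by giving up transverse periodicity, on the grounds that non-paraxial Talbot revivals are only approximate [6]. Exact nonlinear carpets are known for the paraxial equation with focusing nonlinearity [7].

Exciton-polaritons are a natural setting for this problem, since they interact and their wavelength is comparable to the period of a trap array. Gao *et al.* [8] observed a polariton Talbot carpet emitted by sources of alternating sign. They described it by numerical simulation and by linear superposition. This leaves open whether such a revival can be exact, and whether it survives when more orders are used to sharpen the image.

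Here we answer both questions. We first find the precise limit of the linear effect, by reducing it to a solved problem in number theory [9–11]. We then prove our main result, that interactions remove the limit. They shift each wavenumber by an amount that depends on the population of that order, so the populations can be chosen to bring all orders into step.

The shift is the familiar difference between self- and cross-phase modulation [12]. Using such shifts to obtain long periodic orbits is the idea of Birkhoff and Lewis [13]. The closest existence results known to us concern spatially quasi-periodic standing waves [14] and states near two plane waves in a periodic potential [15]. What is new here is exact periodicity near an arbitrary outgoing spectrum, with a polynomial bound on the period.

*Model.—* We use the open-dissipative mean-field equations [16]

$$i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+g|\Psi|^2+g_Rn_R+\frac{i\hbar}{2}(\alpha n_R-\gamma)\Big]\Psi,\qquad \partial_tn_R=P-(\gamma_R+\alpha|\Psi|^2)n_R,$$

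with $g>0$. An infinite array of period $a$ lies along $y=0$. We measure length in units of $a/2\pi$, energy in units of $E_0=2\pi^2\hbar^2/ma^2$, and density in units of $E_0/g$. When $n_R=\gamma/\alpha$, gain balances loss and a steady state obeys

$$-\nabla^2\psi+|\psi|^2\psi=E\psi. \tag{1}$$

Conversely, every solution of Eq. (1) is an exact steady state for the pump $P=\gamma\gamma_R/\alpha+\gamma|\Psi|^2$. The reservoir is then uniform and creates no guiding potential.

The array imposes $\psi(x+2\pi,y)=e^{2\pi i\theta}\psi(x,y)$, with $\theta=0$ for in-phase sources and $\theta=1/2$ for staggered ones. Let $\lambda$ be the wavelength and $R=a/\lambda\ge1$. The usual Talbot scale is $L_T=a^2/\lambda$, which equals $2\pi R$ in our units. At low density, and beyond the evanescent layer, the outgoing field is

$$\psi=\sum_{p\in\mathbb Z+\theta,\ |p|<R}b_p\,e^{i(px+q_py)},\qquad q_p=\sqrt{R^2-p^2}. \tag{2}$$

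It has $N$ orders, where $(N-1)/2<R\le(N+1)/2$. The number $N$ is odd for in-phase sources and even for staggered ones.

*Theory.—* We say that a carpet *revives exactly* if $|\psi(x+s,y+L)|=|\psi(x,y)|$ everywhere, for some $L>0$ and some shift $s$.

**Result 1.** *Let all $b_p$ be nonzero. The linear carpet (2) revives exactly*

- *for every $R$ in the corresponding window if $N\le4$;*
- *for a countable dense set of $R$ in the window if $N=5$, $6$ or $8$;*
- *for no $R$ if $N=7$ or $N\ge9$.*

To prove this, note that the density has Fourier components at the chords $(p-p',q_p-q_{p'})$. These are distinct for distinct pairs $p\ne p'$, because all wavevectors lie on an open half circle. Revival therefore means $(p-p')s+(q_p-q_{p'})L\in2\pi\mathbb Z$ for every pair. Adding the condition for $(-p,-p')$ removes $s$. Hence revival occurs if and only if all differences $q_p-q_{p'}$ lie in $\omega\mathbb Z$ for some $\omega>0$. This is automatic for $N\le4$, where $q_p$ takes at most two values.

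For $N\ge5$, take three orders $p,p',p''$ with $q>q'>q''$. The sum $q+q'=(p'^2-p^2)/(q-q')$ lies in $\omega^{-1}\mathbb Q$, and so does $q+q''$. Their difference is a nonzero element of $\omega\mathbb Z$, so $\omega^2$ is rational. It follows that every $q_p$ lies in $\omega\mathbb Q$ and that $R^2$ is rational.

After multiplication by a square, $\omega^{-2}[R^2-(n+\theta)^2]$ is thus an integer quadratic in $n$ that takes square values at $N$ consecutive integers, with equal values at the two ends. Its leading coefficient is negative, so it is not the square of a polynomial. Theorem 1 of González-Jiménez and Xarles [11], which includes the odd case due to Bremner [10], states that no such non-square quadratic exists for $N=7$ or $N\ge9$.

For $N=5,6$ the only condition is that $(q-q'')/(q-q')$ be rational. This ratio is a constant multiple of $(q+q')/(q+q'')$, a nonconstant analytic function of $R$. It is therefore rational on a dense set.

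For $N=8$ we need rational $z_j\propto q_{j+1/2}$ satisfying

$$z_2^2=3z_1^2-2z_0^2,\qquad z_3^2=6z_1^2-5z_0^2 .$$

This elliptic curve has rank one [9,11], so its rational points are dense in one real component. There are two components, exchanged by $z_2\to-z_2$, so they are dense in both. Points with $1<z_0^2/z_1^2<6/5$ give $R^2=\tfrac14+2z_0^2/(z_0^2-z_1^2)$, which is a dense set of $R>7/2$. This completes the proof.

Two exact staggered designs follow. The second uses a point of Allison's curve [9].

| $N$ | $(a/\lambda)^2$ | $q_{1/2},q_{3/2},\dots$ | Revival length |
|---|---|---|---|
| 6 | $175/24$ | $(13,11,5)/\sqrt{24}$ | $a\sqrt6$ |
| 8 | $2717/210$ | $(73,67,53,17)/\sqrt{420}$ | $a\sqrt{105}$ |

The experiment [8] has $a=5.5\ \mu$m and $N=4$, so its ideal carpet revives without tuning, at the distance $a(q_{1/2}+q_{3/2})/2$. The reported spacing of about $10\ \mu$m then gives $\lambda\approx2.56\ \mu$m. This is close to the $2.6\ \mu$m used there to reproduce the pattern, whereas Rayleigh's in-phase formula gave $2.8\ \mu$m.

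With many orders, approximate revival fails as well.

**Result 2.** *Let $|b_p|^2=I(p/R)$, where $I\ge0$ is continuous on $[-1,1]$ and not identically zero. For every $\nu>0$, the overlap of the linear carpet with its source satisfies*

$$\sup_{s\in\mathbb R,\ 1\le L\le R^\nu}\ \frac{\big|\sum_p|b_p|^2e^{i(ps+q_pL)}\big|}{\sum_p|b_p|^2}\longrightarrow0\qquad(R\to\infty).$$

We use van der Corput's estimate [17]. If $j\ge2$ and $|\Phi^{(j)}|$ is comparable to $\xi$ on an interval of length $X\ge1$, then the sum over the integers in that interval obeys

$$\sum_n e^{2\pi i\Phi(n)}=O\big(X\xi^{1/(2^j-2)}+X^{1-4/2^j}\xi^{-1/(2^j-2)}\big).$$

The Taylor series of $\sqrt{1-u^2}-1$ has only even powers, with negative coefficients. Hence none of its derivatives vanishes for $0<|u|<1$. When $p/R$ lies in a fixed closed interval of this set, the phase $\Phi=(ps+q_pL)/2\pi$ has $\xi=LR^{1-j}$. Choose $2\le j\le\nu+3$ such that $R^{-3/2}\le\xi\le R^{-1/2}$. Both terms are then $o(R)$, uniformly in $s$ and $L$. Approximating $I$ by step functions on such intervals shows that the numerator is $o(R)$. The denominator is asymptotic to $R\int I$, which proves the result.

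We now include interactions. Writing $\langle\cdot\rangle$ for the spatial average and $E=\mu+2\langle|\psi|^2\rangle$, Eq. (1) becomes

$$(-\nabla^2-\mu)\psi+\big(|\psi|^2-2\langle|\psi|^2\rangle\big)\psi=0. \tag{3}$$

Insert $\varphi=\sum_pc_pe^{iK_p\cdot\mathbf r}$, with $K_p=(p,Q_p)$ and $c_p>0$. The self- and cross-phase terms cancel the linear term when

$$c_p^2=|K_p|^2-\mu. \tag{4}$$

The wavevectors no longer have to lie on a circle. We can place them on any lattice, just outside the circle, and read the populations from Eq. (4). The remaining terms describe four-wave mixing. The Supplemental Material (SM) below shows that a small correction on the same lattice cancels them exactly, and so proves the next two results.

Let $\chi=\min_pq_p/R$ be the cosine of the largest diffraction angle.

**Result 3.** *There is an absolute constant $C$ with the following property. Take any $R\ge1$, either value of $\theta$, any complex amplitudes $b_p$ with $\max|b_p|=1$, and any tolerance $0<\delta<1$. For every*

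$$L\ \ge\ C\Big(\frac{N}{\chi\delta^3}\Big)^{10}L_T, \tag{5}$$

*Eq. (1) has a solution with the Bloch phase of the array such that*

$$\psi(x,y+L)=\psi(x,y),\qquad \psi=\varepsilon\Big[\sum_{|p|<R}b_p'\,e^{i(px+Q_py)}+w\Big].$$

*Here $|b_p'-b_p|\le\delta$ and $|w|\le\delta$ everywhere. Moreover $0<\varepsilon^2\le128\,\delta^{-3}L_T/L$, $\ q_p\le Q_p\le(q_p^2+2\varepsilon^2)^{1/2}$, and $E=R^2+O(N\varepsilon^2)$.*

The tolerance concerns only the choice of source profile. The revival itself has no error and repeats indefinitely. For $R=N/2$ and fixed $\delta$, the bound (5) is of order $R^{16}$. By Result 2, the linear overlap at such a distance tends to zero.

For a special profile the revival is exact at the first Talbot plane.

**Result 4.** *Let $\theta=1/2$, let $M\ge2$ be even, and let $\kappa\ge130M^9$ with $\kappa^2$ an integer. Then Eq. (1) has a solution*

$$\psi=\sum_{|p|<M/2}c_p\,e^{i[px+(\kappa+c_p)y]}+w,\qquad c_p=\frac{M^2-4p^2}{8\kappa},\qquad |w|\le\frac{26M^{15}}{\kappa^3},$$

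*with $E=\kappa^2+M^2/4+2\langle|\psi|^2\rangle$. It repeats, up to a constant phase, after the distance $2\pi\kappa$.*

This distance equals $L_T$ up to a relative correction $O(M^2/\kappa^2)$. The wavenumbers $\kappa+c_p$ are exactly quadratic in $p$, so the repulsion cancels the non-paraxial aberration completely. For $M\ge10$, the proof of Result 1 shows that no linear carpet containing these orders revives exactly.

*Conclusions.—* Linear non-paraxial Talbot imaging with all orders populated can be exact for at most five orders from an in-phase array and eight from a staggered one. The polariton carpet of Ref. [8] is the four-order case. Interactions allow exact imaging with any number of orders, near any source spectrum, at distances where the linear image is lost.

These statements concern steady states of an infinite array with compensated loss, and we have not studied their dynamical stability. The thresholds in Results 3 and 4 are sufficient conditions, are not optimised, and lie far beyond present sample sizes. The six-order linear design has ordinary dimensions: for $\lambda=2.6\ \mu$m it needs $a\approx7.0\ \mu$m and revives after $17\ \mu$m.

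## Supplemental Material

We use three standard devices: subtraction of the mean field [18], the rectangle geometry of four-wave resonances [19], and separation of small divisors with exclusion of parameters [20].

*A. Setting.—* Let $\Lambda=(\mathbb Z+\theta)\times(\beta+\omega\mathbb Z)$ and $D(K)=|K|^2-\mu$. Take finitely many points $K_p=(p,Q_p)\in\Lambda$ with distinct $p$. Assume $\chi R\le Q_p\le2R$, where $R\ge1$ and $0<\chi\le1$, and assume $c_p^2=D(K_p)>0$. Put

$$A=\sum_pc_p,\qquad \eta=\frac{\chi^2}{16},\qquad \tau=\frac{\eta}{8R},\qquad d=\frac{\chi^3}{256},$$

and suppose that $A^2\le d$.

We work with Fourier series on $\Lambda$ with real coefficients, in the norm $\|v\|=\sum|v_K|$. The map $(u,v,w)\mapsto(u\bar v-2\langle u\bar v\rangle)w$ preserves this space. It has norm at most one, because the subtraction only reverses the sign of one coefficient of $u\bar v$. With $\psi=\varphi+w$ and Eq. (4), Eq. (3) reads

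$$Hw+f+G(w)=0,\qquad f=\sum_{i\ne j,\ l\ne j}c_ic_jc_l\,e^{i(K_i-K_j+K_l)\cdot\mathbf r}.$$

Here $G$ collects the terms quadratic and cubic in $w$, and $H=D+W$ with

$$Wv=2\big(|\varphi|^2-\langle|\varphi|^2\rangle\big)v+\varphi^2\bar v-4\langle\bar\varphi v\rangle\varphi .$$

We have $\|f\|\le A^3$ and $\|W\|\le3A^2$. On the ball $\|w\|\le\varrho\le A$, the map $G$ has Lipschitz constant at most $9A\varrho$.

Let $e=(0,1)$. A lattice point $\pm(K_p+te)$ with $|t|\le\tau$ is called a *forward* ($+$) or *backward* ($-$) *sideband*. Any other lattice point with $|D|<d$ is called *isolated*. Sidebands and isolated points together are the *near* points. Let $\Pi$ project onto them, and put $\Pi'=1-\Pi$. Since

$$D\big(\pm(K_p+te)\big)=c_p^2+t^2+2Q_pt,$$

every near point has $|D|\le\eta$. If $t\ge-Q_p$ and $|t|>\tau$, then $|D|>\chi R\tau-d=d$. Forward and backward sidebands lie in opposite open half-planes. Consequently,

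$$\text{a near point }\pm(K_p+te)\text{ with }t\ge-Q_p\text{ has }|t|\le\tau. \tag{S1}$$

*B. Couplings between near points.—* Suppose that $k_1+k_3=k_2+k_4$ for four lattice points with $|D|\le\eta$. We claim that one of $k_2-k_1$, $k_2-k_3$ and $k_1+k_3$ equals $te$ with $|t|\le2\sqrt\eta=\chi/2$.

Write $k_{1,3}=U\pm X$ and $k_{2,4}=U\pm Y$. If $|U|\le\sqrt\eta$, then $|k_1+k_3|\le2\sqrt\eta$. Otherwise, $4|U\cdot X|=|D(k_1)-D(k_3)|\le2\eta$, and similarly for $Y$. The components of $X$ and $Y$ along $U$ are therefore at most $\sqrt\eta/2$ in size. Also $\big||X|^2-|Y|^2\big|\le2\eta$, so the perpendicular components satisfy $|X_\perp^2-Y_\perp^2|\le9\eta/4$. For one choice of sign, $|X\pm Y|^2\le9\eta/4+\eta<4\eta$. In each case the short vector has an integer first component and length below one. That component must vanish, which proves the claim.

Since $|K_i+K_l|\ge2\chi$, the claim and (S1) have three consequences.

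1. No frequency of $f$ is near, so $\Pi f=0$.
2. Between near points, multiplication by $|\varphi|^2-\langle|\varphi|^2\rangle$ couples only sidebands with the same sign and the same $t$.
3. Between near points, the term $\varphi^2\bar v$ couples only forward sidebands with opposite $t$.

Let $B=2cc^{T}-\operatorname{diag}(c_p^2)$ and $Q=\operatorname{diag}(Q_p)$. Collecting terms shows that $\Pi H\Pi$ is the direct sum of the following blocks.

- **(a)** At an isolated point it is $D(K)$.
- **(b)** At $K_p$ it is $-2c_p^2$, because $2B-4cc^T=-2\operatorname{diag}(c_p^2)$.
- **(c)** On the coefficient vectors $v^\pm$ at $K_p\pm te$, $t>0$, it is $v^\pm\mapsto(t^2\pm2Qt)v^\pm+B(v^++v^-)$.
- **(d)** On the coefficients at $-(K_p+te)$ it is $t^2+2Qt+B$.

*C. Existence criterion.—* Suppose that

$$\|(\Pi H\Pi)^{-1}\|\le1/\sigma,\qquad \sigma\le\min_pc_p^2,\qquad 4000A^6\le\sigma^2d. \tag{S2}$$

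We show that Eq. (3) then has a classical solution $\varphi+w$ on $\Lambda$ with

$$\|w\|\le\varrho:=\frac{52A^5}{\sigma d}\le\frac{\sigma}{70A}. \tag{S3}$$

As $\sigma\le A^2$, condition (S2) gives $4000A^4\le\sigma d$, $\ 4000A^2\le d$ and $\varrho\le A$. Thus $\|(\Pi'H\Pi')^{-1}\|\le2/d$. The Schur complement on the near points differs from $\Pi H\Pi$ by at most $18A^4/d\le\sigma/2$, so its inverse has norm at most $2/\sigma$. The equation $Hv=F$ therefore has a unique solution, and

$$\|\Pi v\|\le\frac2\sigma\Big(\|\Pi F\|+\frac{6A^2}{d}\|\Pi'F\|\Big),\qquad \|\Pi'v\|\le\frac2d\|\Pi'F\|+\|\Pi v\|.$$

Adding these gives

$$\|H^{-1}F\|\le\frac4\sigma\|\Pi F\|+\frac{26A^2}{\sigma d}\|\Pi'F\|.$$

In particular $\|H^{-1}\|\le4/\sigma$. Because $\Pi f=0$, we also have $\|H^{-1}f\|\le\varrho/2$.

On the ball of radius $\varrho$, the map $w\mapsto-H^{-1}[f+G(w)]$ has Lipschitz constant at most $36A\varrho/\sigma=1872A^6/(\sigma^2d)<1/2$. It maps the ball into itself and has a fixed point. Both $w$ and $Dw$ have summable coefficients, so the solution is twice continuously differentiable.

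*D. Proof of Result 3.—* Take $\beta=0$ and $\omega=2\pi/L$, and put

$$h=R\omega=\frac{L_T}{L},\quad r=\Big\lceil\frac{2\pi}{\delta}\Big\rceil,\quad \varepsilon^2=\frac{16rh}{\delta^2},\quad J=\frac{20r}{\delta^2},\quad Z=\frac{NJ}{\chi},\quad \ell=1+\ln4Z .$$

Since $7\le r\le8/\delta$, condition (5) with $C$ large enough implies

$$1/h\ \ge\ 10^8N^9J^7\ell^2\chi^{-7}. \tag{S4}$$

We first choose the wavevectors. Fix a propagating order $p$ and consider the points $K=(p,n\omega)$, $n\ge0$. As long as $|K|^2\le R^2+Jh$, consecutive values of $|K|^2$ differ by at most $3h$. The window

$$\varepsilon^2|b_p|^2\le|K|^2-R^2\le\varepsilon^2|b_p|^2+3rh$$

therefore contains $r$ consecutive values of $n$. Among them choose $n_p$ such that $2\pi n_p/r$ is within $\pi/r$ of $\arg b_p$ modulo $2\pi$, with any choice allowed if $b_p=0$. Set $K_p=(p,n_p\omega)$.

Let $\mu$ range over $[R^2-2h,R^2-h]$. Then

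$$h\le c_p^2\le Jh,\qquad \big|c_p-\varepsilon|b_p|\big|\le\sqrt{4rh}=\varepsilon\delta/2,\qquad A^2\le N^2Jh,\qquad \|B\|\le2NJh .$$

By (S4), the assumptions of part A hold. We now bound the inverse of each block.

**Blocks (a) and (b).** Every propagating order, together with its negative, has been assigned a point $K_p$. By (S1), isolated points can thus occur only for $|p|\ge R$. There $D\ge R^2-\mu\ge h$. Both kinds of block have inverses of norm at most $1/h$.

**Blocks (c).** Here $|t^2\pm2Q_pt|\ge\chi h$. Let $F^\pm$ be the right-hand sides, and put $u=v^++v^-$. Dividing by the diagonal factors and adding gives

$$\big[1+2(t^2-4Q^2)^{-1}B\big]u=\sum_\pm(t^2\pm2Qt)^{-1}F^\pm .$$

The second term in the bracket has norm at most $\|B\|/\chi^2\le1/2$. Hence $\|u\|\le2\|F\|/(\chi h)$, and

$$\|v^+\|+\|v^-\|\le\frac{\|F\|+2\|B\|\,\|u\|}{\chi h}\le\frac{9NJ}{\chi^2h}\|F\| .$$

**Blocks (d).** Here $t=j\omega$ with $j$ an integer. The numbers $e_p=t^2+2Q_pt$ all have the sign of $j$, and $|e_p|\ge\chi h|j|$. If $|j|\ge4Z$, then $|e_p|\ge2\|B\|$ and the inverse has norm at most $1/h$. Otherwise, write the block as $\operatorname{diag}(c)\,S_j\operatorname{diag}(c)$, where

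$$S_j=\operatorname{diag}\big(e_p/c_p^2-1\big)+2\,\mathbf 1\mathbf 1^{T}.$$

The eigenvalues of $S_0$ lie in $\{-1,2N-1\}$. For $j\ne0$, the derivative $dS_j/d\mu=\operatorname{diag}(e_p/c_p^4)$ is definite. Each ordered eigenvalue is therefore monotone in $\mu$, with speed at least $\chi|j|/(J^2h)$. It lies in $(-\zeta,\zeta)$ on a set of $\mu$ of measure at most $2\zeta J^2h/(\chi|j|)$.

Summing over the $N$ eigenvalues and over $0<|j|<4Z$ gives a measure of at most $4N\zeta J^2\ell h/\chi$. This equals $h/2$ for $\zeta=\chi/(8NJ^2\ell)$. Since $\mu$ ranges over an interval of length $h$, we can fix it outside all these sets. Converting from the Euclidean norm costs a factor $\sqrt N$, so every block (d) has an inverse of norm at most $\sqrt N/(\zeta h)$.

All four bounds are at most $1/\sigma$ for

$$\sigma=\frac{\chi^2h}{9N^{3/2}J^2\ell}.$$

With this $\sigma$, (S4) implies (S2). Part C gives an $L$-periodic solution with $\|w\|\le\sqrt h/70\le\varepsilon\delta$.

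Finally, replace $y$ by $y+L/r$. The amplitudes become $\varepsilon b_p'=c_pe^{2\pi in_p/r}$, and $|b_p'-b_p|\le\delta/2+\pi/r\le\delta$. The bounds on $\varepsilon$, $Q_p$ and $E=\mu+2\langle|\psi|^2\rangle$ follow from their definitions. Renaming $w/\varepsilon$ as $w$ gives Result 3. ∎

*E. Proof of Result 4.—* Take $R=\kappa$, $\chi=1$ and $\mu=\kappa^2+M^2/4$. Then $\tau=1/(128\kappa)$ and $d=1/256$. Use the lattice

$$K=\Big(p,\ \kappa+\frac{n}{8\kappa}\Big),\qquad p\in\mathbb Z+\tfrac12,\quad n\equiv M^2-1\pmod 8,$$

whose vertical spacing is $\omega=1/\kappa$. On this lattice,

$$64\kappa^2D(K)=16\kappa^2(4p^2-M^2+n)+n^2$$

is an odd integer. Hence $|D|\ge\sigma:=1/(64\kappa^2)$ everywhere.

Since $4p^2\equiv1\pmod8$, we may define $K_p$ by $n=M^2-4p^2$ for $|p|<M/2$. Then $D(K_p)=c_p^2$ and $Q_p=\kappa+c_p$, with $c_p$ as stated. Also $A\le M^3/(8\kappa)$, so the assumptions of part A hold.

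A lattice point $K_p+te$ with $t\ne0$ has $|t|\ge1/\kappa>\tau$. A lattice point $-(K_p+te)$ has $8\kappa t\equiv2\pmod8$, so $|t|\ge1/(4\kappa)>\tau$. Only blocks (a) and (b) occur, and their inverses are bounded by $1/\sigma$.

The last condition in (S2) holds when $\kappa^2\ge16000M^{18}$, which follows from $\kappa\ge130M^9$. Equation (S3) then gives $\|w\|\le26M^{15}/\kappa^3$. Every Fourier series on this lattice repeats, up to a constant phase, after $2\pi/\omega=2\pi\kappa$. ∎
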